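\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Commutators of functions of position and momentum]{Commutators of functions of position and momentum: the operator norm and the trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of $\|[a(X),b(hP)]\|$ on classes of functions whose gradients have prescribed moduli of continuity. This describes all pairs of moduli for which the commutator is $O(h)$, and gives a sharp form of the answer to a question of Davies. We also show that the best constant in Frank's $\bS_p$ inequality for such commutators grows linearly in $p$. On the line we describe all pairs of bounded functions whose commutator is of trace class and has nonzero trace.
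\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

This paper determines how much smoothness is needed for a function of position and a function of momentum to commute up to an error of the order of the Planck constant. Let $X$ be multiplication by $x$ on $L^2(\R^d)$ and let $P=-i\nabla$. For smooth $a$ and $b$ the commutator $[a(X),b(hP)]$ is close to $ih\,\nabla a(X)\cdot\nabla b(hP)$. Davies \cite[footnote to Problem 5.7.2]{Da} asked whether
\begin{equation}\label{dav}
\|[a(X),b(P)]\|\le C\|\nabla a\|_\infty\|\nabla b\|_\infty .
\end{equation}

Several positive results are classical. Calder\'on's theorem \cite{Ca} covers $b(\xi)=|\xi|$. On the line, functions of the Besov class $B^1_{\infty,1}$ are operator Lipschitz, by a theorem of Peller (see \cite{AP2}). Hence $[a(X),b(hP)]=O(h)$ if $a$ and $b$ are bounded Lipschitz functions and one of the derivatives satisfies the Dini condition. Without the Dini condition, estimates of operator moduli of continuity \cite{AP1} give $O(h\log(1/h))$.

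Frank \cite{Fr} has recently proved the Schatten class inequality
\begin{equation}\label{fr}
\|[a(X),b(P)]\|_{\bS_p}\le c_p\|\nabla a\|_{L^p}\|\nabla b\|_{L^p},
\qquad \max\Big\{1,\frac{2d}{d+2}\Big\}<p<\infty .
\end{equation}
He also showed that {\it it fails for $p=\infty$ and for $p=1$} \cite[Theorems 5 and 6]{Fr}. In particular, \eqref{dav} is false. This leaves the problem of finding what is true at the two endpoints.

Our main result solves this problem for $p=\infty$ on the whole scale of moduli of continuity. Suppose that $a$ and $b$ range over the unit balls of the spaces of bounded functions whose gradients have moduli of continuity $O(\om_1)$ and $O(\om_2)$. We prove that {\it
\begin{equation}\label{main}
\sup_{a,\,b}\|[a(X),b(hP)]\|\asymp h\Big(1+\int_h^1\om_1(t)\,\om_2\Big(\frac ht\Big)\frac{dt}t\Big),\qquad 0<h\le1,
\end{equation}
with constants that depend only on $d$.} For Lipschitz functions the exact order is therefore $h\log(1/h)$. If $\om_i(t)\asymp(\log\frac et)^{-\gamma_i}$ with $\gamma_1,\gamma_2>0$, then the estimate $O(h)$ holds if and only if $\gamma_1+\gamma_2\ge1$. Thus the two functions can share the required smoothness, and neither gradient has to satisfy the Dini condition.

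The constants in \eqref{fr} were not studied in \cite{Fr}. We prove that {\it the best constant $c_p$ is of order $p$ as $p\to\infty$}.

At the other endpoint we consider $d=1$. The identity
\begin{equation}\label{tf}
\trace\,[f(X),g(P)]=\frac i{2\pi}\int_\R f'\int_\R g'
\end{equation}
is well known for regular $f$ and $g$. It occurs, for instance, in the theory of the positive commutators studied by Kato \cite{Ka}. We prove that {\it for bounded measurable $f$ and $g$, the commutator is of trace class and has nonzero trace if and only if $f'$ and $g'$ belong to the inhomogeneous Besov space $B^0_{1,1}(\R)$ and have nonzero integrals.} We do not obtain a criterion for trace class commutators of zero trace.

In \S\,\ref{cl} we define the function classes and estimate commutators of band limited functions. In \S\,\ref{sh} we state the known results on Schur multipliers and Hankel operators that we use. In \S\,\ref{ma} we construct a bounded martingale, from which the basic example is built in \S\,\ref{ex}. Estimate \eqref{main} is proved in \S\,\ref{on}. The constant $c_p$ is the subject of \S\,\ref{bc}, and the trace class criterion is obtained in \S\,\ref{tc}.

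Positive constants $C$ and $c$ depend only on $d$.

\section{\bf Function classes and band limited functions}\label{cl}

By a {\it modulus} we mean a concave nondecreasing function $\om:(0,\infty)\to(0,1]$ such that $\om(t)=1$ for $t\ge1$. Then $\om(t)/t$ is nonincreasing and $\om(t)\ge\min\{t,1\}$. Every nonzero modulus of continuity is comparable on $(0,1]$ to such a function. We do not require that $\om(0+)=0$. Let $\Lambda^1_\om$ be the Banach space of functions on $\R^d$ with finite norm
$$
\|a\|_\om\df\|a\|_\infty+\|\nabla a\|_\infty+\sup_{y\ne0}\frac{\|\nabla a(\cdot+y)-\nabla a\|_\infty}{\om(|y|)} .
$$
For $\om\equiv1$ this is the space of bounded Lipschitz functions. Multiplication by a fixed function in $C_c^\infty$ is bounded on $\Lambda^1_\om$, uniformly in $\om$.

Fix a real even function $w\in C^\infty(\R^d)$ such that $w(\zeta)=1$ for $|\zeta|\le1$ and $w(\zeta)=0$ for $|\zeta|\ge2$. For $j\in\Z$, let $\Pi_j$ be the Fourier multiplier with symbol $w(2^{-j}\zeta)$. Thus $\Pi_0$ is convolution with a Schwartz function $\varphi$ of integral 1. Put
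$$
a_0\df\Pi_0a,\qquad a_j\df\Pi_ja-\Pi_{j-1}a,\quad j\ge1 .
$$
The inequality $\om(\lambda t)\le(1+\lambda)\om(t)$ and the reverse Bernstein inequality on annuli show that if $\|a\|_\om\le1$, then
\begin{equation}\label{lp}
\|\nabla(a-\Pi_ja)\|_\infty+\|\nabla a_j\|_\infty+2^j\|a_j\|_\infty\le C\om(2^{-j}),\qquad j\ge0 .
\end{equation}
For $f\in L^\infty(\R)$, the condition $f'\in B^0_{1,1}(\R)$ means that $\sum_{j\ge0}\|f_j'\|_{L^1}<\infty$. It implies that $f'\in L^1$.

\begin{lem}\label{band}
Let $f$ and $g$ be bounded functions whose Fourier transforms are supported in the balls of radii $\sigma$ and $\rho$ centered at the origin. If $\sigma\rho\le4$, then
$$
\big\|[f(X),g(P)]-i\,\nabla f(X)\cdot\nabla g(P)\big\|\le C(\sigma\rho)^2\|f\|_\infty\|g\|_\infty .
$$
\end{lem}

\Pf We use the standard composition formula
$$
g(P)f(X)=\sum_\gamma\frac{(-i)^{|\gamma|}}{\gamma!}\,(\partial^\gamma f)(X)\,(\partial^\gamma g)(P).
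$$
By Bernstein's inequality, the term with multi-index $\gamma$ has norm at most $(\sigma\rho)^{|\gamma|}\|f\|_\infty\|g\|_\infty/\gamma!$. For Schwartz functions the formula follows from
\begin{equation}\label{weyl}
e^{iy\cdot P}e^{i\zeta\cdot X}=e^{iy\cdot\zeta}e^{i\zeta\cdot X}e^{iy\cdot P}
\end{equation}
by expanding $e^{iy\cdot\zeta}$ in a power series. In general we multiply $f$ and $g$ by $\theta(\e\,\cdot)$, where $\theta$ is a band limited Schwartz function with $\theta(0)=1$. As $\e\to0$, each term converges strongly, and the series has a summable majorant. It remains to add up the terms with $|\gamma|\ge2$. \bl

\section{\bf Schur multipliers and Hankel operators}\label{sh}

The results of this section are needed only in \S\,\ref{bc} and \S\,\ref{tc}. We write $E(\Omega)$ for the spectral projection of $P$ that corresponds to a set $\Omega$.

The first statement concerns double operator integrals.

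\medskip
{\bf(A)} {\it Let $m\in C^\infty(\R^n\setminus\{0\})$ be homogeneous of degree $0$, put $m(0)=0$, and let $\Psi:\R^d\to\R^n$ be measurable. For $2\le p<\infty$, multiplication of integral kernels by $m(\Psi(\xi)-\Psi(\eta))$ has norm at most $C_m\,p$ on $\bS_p$, where $C_m$ depends only on $m$.}
\medskip

For the identity map $\Psi$ this is a special case of \cite[Theorem A]{CGPT}, where the constant is $O(p^2/(p-1))$. The substitution of an arbitrary $\Psi$ is justified by \cite[Lemma 9]{Fr}, applied to the continuous symbols $m(z)|z|^2/(|z|^2+\e^2)$, whose Mikhlin norms are bounded uniformly in $\e$.

We also need the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si}:
\begin{equation}\label{kss}
\|f(X)g(P)\|_{\bS_q}\le(2\pi)^{-d/q}\|f\|_{L^q}\|g\|_{L^q},\qquad2\le q<\infty .
\end{equation}

Now let $d=1$. Let $\Delta_j^+$ and $\Delta_j^-$ be the positive and negative frequency parts of the multiplier $\Pi_j-\Pi_{j-1}$. Peller's trace class criterion for Hankel operators \cite[Chapter 6]{Pe} reads as follows.

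\medskip
{\bf(B)} {\it Let $F\in L^\infty(\R)$. Then $E(\R_\pm)F(X)E(\R_\mp)\in\bS_1$ if and only if $\sum_{j\in\Z}2^j\|\Delta_j^\pm F\|_{L^1}<\infty$.}
\medskip

Finally, put $W_{x,\xi}=e^{i\xi X}e^{-ixP}$, so that $W_{x,\xi}^*XW_{x,\xi}=X+x$ and $W_{x,\xi}^*PW_{x,\xi}=P+\xi$. The following consequence of Moyal's identity can be found in \cite{We}.

\medskip
{\bf(C)} {\it If $T,S\in\bS_1$, then $(x,\xi)\mapsto\trace(W_{x,\xi}^*TW_{x,\xi}S)$ is integrable on $\R^2$, and its integral is $2\pi\trace T\trace S$.}

\section{\bf A bounded martingale}\label{ma}

We need a bounded martingale that keeps oscillating between 0 and 1 when the signs that drive it are strongly biased. It has to recover after each unfavorable sign. Damping the increments near the boundary of the range is a familiar way to keep a recursively defined function bounded; compare Fournier's construction \cite{Fo}.

Put $s_l=1$ for odd $l$ and $s_l=0$ for even $l$.

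\begin{lem}\label{mart}
There exist real functions $U_l$ on $\{-1,1\}^l$, $l\ge0$, such that $U_0=0$, $|U_l|\le5$,
$$
U_l=U_{l-1}+\e_l\,Y_l(\e_1,\dots,\e_{l-1}),
$$
and the following holds. If $\e_1,\e_2,\dots$ are independent random signs, each of which equals $-1$ with probability at most $q\le1/8$, then $\EE(U_l-s_l)^2\le252\,q$ for all $l$.
\end{lem}

\Pf Put $D_l=5-|U_l|$. Let $Y_l$ be the point of $[-D_{l-1}/2,D_{l-1}/2]$ nearest to $s_l-U_{l-1}$. Then $D_l\ge D_{l-1}/2>0$, and so $|U_l|<5$.

Put $Z_l=(4/D_l-1)_+$. We always have $Z_l\le2Z_{l-1}+1$. Suppose that $\e_l=1$. Then $U_l$ lies between $U_{l-1}$ and $s_l$. Either $|U_l|\le1$, in which case $Z_l=0$, or $D_l=\frac32D_{l-1}$. In both cases $Z_l\le\frac23Z_{l-1}$. Therefore
$$
\EE Z_l\le\Big(\frac23+\frac43q\Big)\EE Z_{l-1}+q\le\frac56\,\EE Z_{l-1}+q .
$$
Since $Z_0=0$, it follows that $\EE Z_l\le6q$. Moreover, if $\e_l=1$, then
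$$
|U_l-s_l|=\Big(|s_l-U_{l-1}|-\frac{D_{l-1}}2\Big)_+\le\frac32(4-D_{l-1})_+\le6Z_{l-1}.
$$
In all cases $|U_l-s_l|\le6$. Hence $\EE|U_l-s_l|\le42q$ and $\EE(U_l-s_l)^2\le252q$. \bl

\medskip

Every function $F$ on $\{-1,1\}^l$ extends uniquely to a polynomial that is affine in each variable, and we denote the extension by the same letter. For $t\in[-1,1]^l$, the number $F(t)$ is the expectation of $F$ at independent signs with means $t_1,\dots,t_l$. In particular, $|U_l|\le5$ on $[-1,1]^l$. By Jensen's inequality,
\begin{equation}\label{jen}
(U_l(t)-s_l)^2\le F_l(t),\qquad t\in[-1,1]^l,
\end{equation}
where $F_l$ is the extension of the function $(U_l-s_l)^2$ from $\{-1,1\}^l$.

\section{\bf The basic example}\label{ex}

In this section $d=1$. As in the theory of Riesz products, we substitute lacunary cosines for the signs. We do this once in the position variable and once in the momentum variable, on interlacing scales. The test vector is supported on a set of Cantor type, like those used in connection with the fractal uncertainty principle \cite{DJ}.

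Let $M\ge80$ be an integer, which will be fixed in Lemma \ref{key}. Put $K=M^2$ and $q=1/(2M)$. Let $n\ge1$ and $L=2n$. For $1\le l,m\le L$, put
$$
\lambda_l=2\pi K^{2l-2},\qquad\tau_m=K^{2m-1-2L},\qquad\text{so that}\quad\lambda_l\tau_m=2\pi K^{2(l+m-L)-3}.
$$
Thus $\lambda_l\tau_m\le2\pi/K$ if $l+m\le L+1$, and $\lambda_l\tau_m$ is a positive integer multiple of $2\pi K$ otherwise. Put $u_0=v_0=0$ and
$$
u_l(x)=U_l(\cos\lambda_1x,\dots,\cos\lambda_lx),\qquad
v_m(\xi)=U_m(\cos\tau_1\xi,\dots,\cos\tau_m\xi).
$$
The frequencies of $u_l-u_{l-1}$ have absolute values in $[\lambda_l/2,3\lambda_l/2]$. Hence this function has a real primitive $f_l$ with the same frequencies, and $\|f_l\|_\infty\le C/\lambda_l$. In the same way $v_m-v_{m-1}$ has a primitive $g_m$ with $\|g_m\|_\infty\le C/\tau_m$. For $1\le r,s\le n$, put
$$
A_r=\sum_{l\le2r}f_l,\qquad B_s=\sum_{m\le2s}g_m,\qquad\text{so that}\quad A_r'=u_{2r},\quad B_s'=v_{2s}.
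$$

Fix $\psi_0\in C_c^\infty(0,1)$ with $\|\psi_0\|_{L^2}=1$. Put $\psi(x)=\tau_1^{-1/2}\psi_0(x/\tau_1)$ and
$$
\phi(x)=M^{-L/2}\sum_{k\in\{0,\dots,M-1\}^L}\psi\Big(x-\sum_{m=1}^Lk_m\tau_m\Big).
$$
Since $\tau_{m+1}/\tau_m=M^4$, the sums $\sum k_m\tau_m$ with integers $-1\le k_m\le M$ are distinct multiples of $\tau_1$. The corresponding translates of $\psi$ have disjoint supports. In particular, $\|\phi\|_{L^2}=1$ and $\|\phi'\|_{L^2}\le C/\tau_1$. Also, $\phi$ is supported in $[0,1]$.

\begin{lem}\label{eig}
For $0\le l\le L$,
$$
\|(u_l(X)-s_l)\phi\|\le16\sqrt q\qquad\text{and}\qquad\|(v_l(P)-s_l)\phi\|\le16\sqrt q .
$$
\end{lem}

\Pf Let $x$ be in the support of $\phi$ and let $1\le j\le L$. The terms $k_m\tau_m$ with $j+m\ge L+2$ contribute an integer to $\lambda_jx/2\pi$. The rest of $\lambda_jx/2\pi$ lies between 0 and
$$
MK^{2j-2}\sum_{m\le L+1-j}\tau_m\le\frac{2M}K=\frac2M .
$$
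Hence $(1-\cos\lambda_jx)/2\le4\pi^2/M^2\le q$. By \eqref{jen} and Lemma \ref{mart}, $(u_l(x)-s_l)^2\le252q$. This proves the first inequality.

The operators $e^{\pm i\tau_mP}$ are translations by $\tau_m$. By the orthogonality of the translates of $\psi$,
$$
\Big\langle\prod_{m\in I}\cos(\tau_mP)\,\phi,\phi\Big\rangle=\Big(1-\frac1M\Big)^{|I|}=(1-2q)^{|I|},\qquad I\subset\{1,\dots,L\}.
$$
These are the moments of independent signs that equal $-1$ with probability $q$. Therefore $\langle F_l(\cos\tau_1P,\dots,\cos\tau_lP)\phi,\phi\rangle\le252q$, and the second inequality follows from \eqref{jen}. \bl

\begin{lem}\label{key}
If $M$ is a sufficiently large absolute constant, then for all $n$ and $1\le r,s\le n$,
$$
\big\langle\, i[A_r(X),B_s(P)]\phi,\phi\big\rangle\ge\frac12(r+s-n)_+-C .
$$
\end{lem}

\Pf The constants in this proof do not depend on $M$. Put $\varkappa=(r+s-n)_+$. If $l+m\le L+1$, then by Lemma \ref{band},
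$$
\|[f_l(X),g_m(P)]-if_l'(X)g_m'(P)\|\le C\lambda_l\tau_m .
$$
If $l+m\ge L+2$, we use the trivial bound $\|[f_l(X),g_m(P)]\|\le C/(\lambda_l\tau_m)$. For $j\in\Z$, there are at most $2\varkappa+|j|+1$ pairs with $l\le2r$, $m\le2s$ and $l+m=L+j$. Hence
$$
\|i[A_r(X),B_s(P)]+Q\|\le C\sum_{j\in\Z}(2\varkappa+|j|+1)K^{-|2j-3|}\le\frac{C(\varkappa+1)}K,
$$
where
$$
Q=\sum_{l=1}^{2r}(u_l-u_{l-1})(X)\,v_{\min\{2s,L+1-l\}}(P).
$$

The terms of $Q$ with $l\le L-2s$ telescope, and their sum has norm at most 25. There remain $2\varkappa$ consecutive terms, with $L-2s<l\le2r$. For each of them, Lemma \ref{eig} gives
$$
\big|\langle v_{L+1-l}(P)\phi,(u_l-u_{l-1})(X)\phi\rangle-s_{L+1-l}(s_l-s_{l-1})\big|\le5\cdot32\sqrt q+16\sqrt q .
$$
The number $s_{L+1-l}(s_l-s_{l-1})$ is $-1$ for even $l$ and 0 for odd $l$. Thus
$$
|\langle Q\phi,\phi\rangle+\varkappa|\le25+352\sqrt q\,\varkappa .
$$
It remains to choose $M$ so that $352\sqrt q+C/K\le1/2$. \bl

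\medskip

From now on $M$ is fixed.

\section{\bf The exact order of the operator norm}\label{on}

Given moduli $\om_1$ and $\om_2$, put
$$
J(h)\df\int_h^1\om_1(t)\,\om_2\Big(\frac ht\Big)\frac{dt}t,\qquad0<h\le1 .
$$
We can now prove the main theorem.

\begin{thm}\label{glav}
For all moduli $\om_1$, $\om_2$ and all $h\in(0,1]$,
$$
c\,h\big(1+J(h)\big)\le\sup_{\|a\|_{\om_1}\le1,\ \|b\|_{\om_2}\le1}\|[a(X),b(hP)]\|\le C\,h\big(1+J(h)\big).
$$
The lower estimate remains true if the supremum is taken over real $C^\infty$ functions supported in a ball that depends only on $d$.
\end{thm}

\Pf {\it The upper estimate.} Let $2^{-N-1}<h\le2^{-N}$. Put
$$
\alpha_j=\om_1(2^{-j}),\qquad\beta_k=\om_2(2^{-k}),\qquad\Sigma_m=\sum_{j=0}^m\alpha_j\beta_{m-j}.
$$
The sequences $\alpha_j$ and $\beta_k$ are nonincreasing and bounded by 1, whence $|\Sigma_{m+1}-\Sigma_m|\le1$. For $0\le j<N$, the integral in the definition of $J(h)$, taken over $[2^{-j-1},2^{-j}]$, is at least $c\,\alpha_j\beta_{N-j}$. Also, $\alpha_N\beta_0\le2\alpha_{N-1}\beta_1$ if $N\ge1$. So $\Sigma_0=1$ and
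\begin{equation}\label{sj}
\Sigma_N\le CJ(h),\qquad N\ge1 .
\end{equation}

Let $\|a\|_{\om_1}\le1$ and $\|b\|_{\om_2}\le1$. By \eqref{lp}, the commutator is the sum of the absolutely convergent series $\sum_{j,k}[a_j(X),b_k(hP)]$. If $j+k=m>N$, then
$$
\|[a_j(X),b_k(hP)]\|\le2\|a_j\|_\infty\|b_k\|_\infty\le Ch\,2^{N-m}\alpha_j\beta_k .
$$
If $j+k=m\le N$, then Lemma \ref{band} with $\sigma=2^{j+1}$ and $\rho=2^{k+1}h$ gives
$$
\|[a_j(X),b_k(hP)]-ih\,\nabla a_j(X)\cdot\nabla b_k(hP)\|\le Ch\,2^{m-N}\alpha_j\beta_k .
$$
Next, the difference $\nabla a(X)\cdot\nabla b(hP)-\sum_{j+k\le N}\nabla a_j(X)\cdot\nabla b_k(hP)$ equals
$$
\nabla(a-\Pi_Na)(X)\cdot\nabla b(hP)+\sum_{j=0}^N\nabla a_j(X)\cdot\nabla(b-\Pi_{N-j}b)(hP).
$$
By \eqref{lp}, its norm is at most $C\Sigma_N$. Altogether,
\begin{equation}\label{rem}
\|[a(X),b(hP)]-ih\,\nabla a(X)\cdot\nabla b(hP)\|\le Ch\sum_{m\ge0}2^{-|m-N|}\Sigma_m .
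\end{equation}
Since $\Sigma_m\le\Sigma_N+|m-N|$, the upper estimate follows from \eqref{sj}.

\medskip

{\it The lower estimate.} Fix $\chi\in C_c^\infty(\R^d)$ such that $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\chi_R=\chi(\cdot/R)$, where $R\ge\sqrt d$ is a large constant.

First take $a(x)=x_1\chi_R(x)$, $b=a$, and $\phi_0=\psi_0^{\otimes d}$. Since $a(X)\phi_0=X_1\phi_0$ and $|\partial_1b(\xi)-1|\le C|\xi|/R$, we have
$$
\langle[a(X),b(hP)]\phi_0,\phi_0\rangle=ih\langle\partial_1b(hP)\phi_0,\phi_0\rangle=ih\big(1+O(1/R)\big).
$$
So the supremum is at least $ch$. It now suffices to show that it is at least $h(cJ(h)-C)$.

Put $\delta=K^{-4}$ and choose $n$ so that $\delta^{n+1}<h\le\delta^n$. We may assume that $n\ge1$, since otherwise $J(h)\le C$. We use the objects of \S\,\ref{ex} with this $n$. The functions $A_r(x)$ and $hB_s(\xi/h)$ are bounded by $C$, because $h\le\tau_1$. Their derivatives are bounded by 5, and their frequencies do not exceed $C\delta^{-r}$ and $C\delta^{-s}$ in absolute value. By Bernstein's inequality, the moduli of continuity of these derivatives at $y>0$ are at most
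\begin{equation}\label{mod}
C\min\{1,y/\delta^r\}\qquad\text{and}\qquad C\min\{1,y/\delta^s\}.
\end{equation}

For a modulus $\om$, put $\om^\flat(t)=\om(t)-t\om'(t)$, where $\om'$ is the right derivative. By concavity, $\om^\flat$ is nondecreasing and $0\le\om^\flat\le\om$. Define $\mu_r\ge0$ and $\nu_s\ge0$ by
$$
\sum_{r=k}^n\mu_r=\om_1^\flat(\delta^k),\qquad\sum_{s=k}^n\nu_s=\om_2^\flat(\delta^k),\qquad1\le k\le n,
$$
and put
$$
a(x)=\sum_{r=1}^n\mu_rA_r(x_1),\qquad b(\xi)=h\sum_{s=1}^n\nu_sB_s(\xi_1/h).
$$
Since $(\om_1(t)/t)'=-\om_1^\flat(t)/t^2$ almost everywhere,
$$
\sum_r\mu_r\min\{1,y/\delta^r\}=y\int_y^\infty\sum_{\delta^r\le t}\mu_r\,\frac{dt}{t^2}
\le y\int_y^\infty\om_1^\flat(t)\frac{dt}{t^2}=\om_1(y).
$$
By \eqref{mod}, $\|a\|_{\om_1}\le C$. In the same way $\|b\|_{\om_2}\le C$.

Put $T=[a(X),b(hP)]$ and $\Phi=\phi\otimes\psi_0^{\otimes(d-1)}$. The number of integers $k$ with $n+1-s\le k\le r$ is $(r+s-n)_+$. Hence Lemma \ref{key} gives
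$$
\frac1h\langle iT\Phi,\Phi\rangle\ge\frac12\sum_{r,s}\mu_r\nu_s(r+s-n)_+-C
=\frac12\sum_{k=1}^n\om_1^\flat(\delta^k)\,\om_2^\flat(\delta^{n+1-k})-C .
$$
By concavity, $\delta^k\om_i'(\delta^k)\le2\big(\om_i(\delta^k)-\om_i(\delta^{k+1})\big)$. So replacing $\om_i^\flat$ by $\om_i$ changes the last sum by at most 4. For $\delta^k\le t\le\delta^{k-1}$, we have
$$
\om_1(t)\,\om_2(h/t)\le\delta^{-2}\om_1(\delta^k)\,\om_2(\delta^{n+1-k}).
$$
The interval $[h,\delta^n]$ contributes at most $C$ to $J(h)$. Consequently,
$$
\langle iT\Phi,\Phi\rangle\ge h(cJ(h)-C).
$$

It remains to make the supports compact. Replacing $a$ by $\chi_Ra$ does not change $a(X)\Phi$, and so it does not change the quadratic form of the commutator at $\Phi$. Next,
$$
[a(X),(b\chi_R)(hP)]=T\chi_R(hP)+b(hP)[a(X),\chi_R(hP)].
$$
Writing $\chi_R(hP)$ as an integral of translations, we see that the last term has norm at most $Ch$. Since $h\|\nabla\Phi\|_{L^2}\le C$, we have $\|\Phi-\chi_R(hP)\Phi\|\le C/R$. By the upper estimate, $\|T\|\le Ch(1+J(h))$. Thus, for a sufficiently large $R=R(d)$, the pair $\chi_Ra$, $\chi_Rb$ satisfies the same lower bound with other constants. The norms of these functions in $\Lambda^1_{\om_1}$ and $\Lambda^1_{\om_2}$ are at most $C$. \bl

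\medskip

As a consequence we obtain the criterion for the estimate $O(h)$.

\begin{thm}\label{crit}
The relation $\|[a(X),b(hP)]\|=O(h)$, $h\to0$, holds for all $a\in\Lambda^1_{\om_1}$ and $b\in\Lambda^1_{\om_2}$ if and only if $J$ is bounded on $(0,1]$. If $J$ is unbounded, it fails for a pair of real functions with compact support. If $J(h)\to0$ as $h\to0$, then for all $a\in\Lambda^1_{\om_1}$ and $b\in\Lambda^1_{\om_2}$,
$$
\lim_{h\to0}\Big\|\frac1{ih}[a(X),b(hP)]-\nabla a(X)\cdot\nabla b(hP)\Big\|=0 .
$$
\end{thm}

\Pf Sufficiency is contained in Theorem \ref{glav}. Suppose that $J$ is unbounded. Consider the bilinear maps $(a,b)\mapsto h^{-1}[a(X),b(hP)]$ on the closed subspaces of real functions supported in the ball from that theorem. Their norms are unbounded as $h\to0$. The uniform boundedness principle, applied in each variable, gives the required pair. The last statement follows from \eqref{sj} and \eqref{rem}. \bl

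\section{\bf The best constant in the $\bS_p$ inequality}\label{bc}

Let $c_p$ be the least constant for which \eqref{fr} holds for all $a,b\in C_c^\infty(\R^d)$.

\begin{thm}
If $4d\le p<\infty$, then $c\,p\le c_p\le C\,p$.
\end{thm}

In the upper estimate we use Frank's idea \cite{Fr} of placing $\nabla a(X)$ between two powers of a maximal function of $\nabla b$. We also use the device of writing a divided difference as a homogeneous multiplier on the graph of the function; see \cite{CMPS}. To lose only one factor of $p$, we apply this device separately on each pair of level sets of the maximal function.

\medskip

\Pf Apply Theorem \ref{glav} with $\om_1=\om_2\equiv1$ and $h=2^{-p}$. We get smooth functions $a$ and $b$, supported in a fixed ball and with gradients bounded by 1, such that $\|[a(X),b(hP)]\|\ge chp$. The $L^p$ norm of $\nabla a$ is at most $C$, and that of the gradient of $b(h\,\cdot)$ is at most $Ch^{1-d/p}=C2^dh$. Hence $c_p\ge cp$.

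For the upper estimate we may assume that $b$ is real and nonzero. Let $\mathscr M$ be the Hardy--Littlewood maximal operator, and put $G=C\big(\mathscr M(|\nabla b|^{2d})\big)^{1/2d}$. This function is bounded and positive. Since $p/2d\ge2$, we have $\|G\|_{L^p}\le C\|\nabla b\|_{L^p}$. If the constant in the definition of $G$ is large enough, Morrey's inequality on the balls of radius $2|\xi-\eta|$ centered at $\xi$ and at $\eta$ gives
$$
|b(\xi)-b(\eta)|\le|\xi-\eta|\min\{G(\xi),G(\eta)\}.
$$
Put $R_j=G^{1/2}(P)\,\partial_ja(X)\,G^{1/2}(P)$. By H\"older's inequality and \eqref{kss} with $q=2p$,
\begin{equation}\label{rj}
\|R_j\|_{\bS_p}\le\|G\|_{L^p}\|\partial_ja\|_{L^p}\le C\|\nabla a\|_{L^p}\|\nabla b\|_{L^p}.
\end{equation}

Let $T=[a(X),b(P)]$ and $E_l=E(\{2^{l-1}<G\le2^l\})$, $l\in\Z$. Choose $\theta\in C_c^\infty(\R)$ equal to 1 on $[-1,1]$. The functions
$$
m_j(z,s)=\frac{z_js}{|z|^2}\,\theta\Big(\frac s{|z|}\Big),\qquad z\in\R^d,\quad s\in\R,
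$$
extended by zero for $z=0$, are homogeneous of degree 0 and smooth on $\R^{d+1}\setminus\{0\}$. Fix $l$ and $k$, and put $\Lambda=2^{\min\{l,k\}}$ and $\Psi(\xi)=(\xi,b(\xi)/\Lambda)$. In the momentum representation the kernels of $T$ and $\partial_ja(X)$ are, up to a common constant factor,
$$
\hat a(\xi-\eta)\big(b(\eta)-b(\xi)\big)\qquad\text{and}\qquad i(\xi_j-\eta_j)\,\hat a(\xi-\eta).
$$
Hence the kernel of $E_lTE_k$ is obtained by multiplying the kernel of $E_l\,\partial_ja(X)E_k$ by $i\Lambda\,m_j(\Psi(\xi)-\Psi(\eta))$ and summing over $j$. By (A),
$$
\|E_lTE_k\|_{\bS_p}\le Cp\,\Lambda\sum_j\|E_l\,\partial_ja(X)E_k\|_{\bS_p}\le Cp\,2^{-|l-k|/2}\sum_j\|E_lR_jE_k\|_{\bS_p}.
$$
For fixed $r$, the blocks with $l=k+r$ form an orthogonal sum, and
$\sum_k\|E_{k+r}R_jE_k\|_{\bS_p}^p\le\|R_j\|_{\bS_p}^p$. Therefore
$$
\Big\|\sum_kE_{k+r}TE_k\Big\|_{\bS_p}\le Cp\,2^{-|r|/2}\sum_j\|R_j\|_{\bS_p}.
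$$
It remains to sum over $r\in\Z$ and use \eqref{rj}. \bl

\section{\bf Trace class commutators with nonzero trace}\label{tc}

In this section $d=1$. We begin with a form of \eqref{tf} that requires no smoothness.

\begin{lem}\label{sled}
Let $f,g\in L^\infty(\R)$, and suppose that $T=[f(X),g(P)]\in\bS_1$. Then for every $m\in\Z$ the function $(\Pi_mf)'(x)\,(\Pi_{-m}g)'(\xi)$ is integrable on $\R^2$, and
$$
\trace T=\frac i{2\pi}\iint(\Pi_mf)'(x)\,(\Pi_{-m}g)'(\xi)\,dx\,d\xi .
$$
\end{lem}

\Pf The function
$$
\Omega(\zeta,y)=\frac{iy\zeta}{e^{iy\zeta}-1}\,w(2^{-m}\zeta)\,w(2^my)
$$
belongs to $C_c^\infty(\R^2)$, because $|y\zeta|\le4<2\pi$ on its support. Define a Schwartz kernel $S$ by $\int e^{i\zeta x}S(x+y,x)\,dx=\Omega(\zeta,y)$. The integral operator $S$ is of trace class, and $\trace(e^{i\zeta X}e^{iyP}S)=\Omega(\zeta,y)$. In particular, $\trace S=1$. We claim that for all $F,G\in L^\infty(\R)$,
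$$
\trace\big([F(X),G(P)]S\big)=i\,(\Pi_mF)'(0)\,(\Pi_{-m}G)'(0).
$$
Indeed, for exponentials this follows from \eqref{weyl}. Both sides are weak-$*$ continuous in each function, and the linear span of the exponentials is weak-$*$ dense in $L^\infty$. Applying this to translates of $f$ and $g$, we obtain
$$
\trace(W_{x,\xi}^*TW_{x,\xi}S)=i\,(\Pi_mf)'(x)\,(\Pi_{-m}g)'(\xi).
$$
The result follows from (C). \bl

\begin{thm}\label{yad}
Let $f,g\in L^\infty(\R)$. The following are equivalent:

{\em(i)} $[f(X),g(P)]$ belongs to $\bS_1$ and has nonzero trace;

{\em(ii)} $f'$ and $g'$ belong to $B^0_{1,1}(\R)$ and have nonzero integrals.

\noindent
Under these conditions formula \eqref{tf} holds.
\end{thm}

\Pf The Fourier transform interchanges the roles of $f$ and $g$, up to a reflection. We use this symmetry in both directions.

\medskip

(ii)$\Rightarrow$(i). Put $\tilde f=f-f_0$ and $\tilde g=g-g_0$. By (B), $[\tilde f(X),E(\R_+)]\in\bS_1$. The commutators $[\tilde f(X),E((s,\infty))]$ are its conjugates by the unitary operators $e^{isX}$. Since
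$$
g(P)=g(-\infty)I+\int_\R g'(s)E((s,\infty))\,ds
$$
and $g'\in L^1$, we get $[\tilde f(X),g(P)]\in\bS_1$. By symmetry, $[f_0(X),\tilde g(P)]\in\bS_1$.

Put $\Theta(x)=\int_{-\infty}^x\varphi$. Up to additive constants, $f_0=f'*\Theta$ and $g_0=g'*\Theta$. So $[f_0(X),g_0(P)]$ is an integral of unitary conjugates of $[\Theta(X),\Theta(P)]$ with the integrable weight $f'(x)g'(\xi)$. The last commutator has kernel
$$
\frac i{2\pi}\,\frac{\Theta(x)-\Theta(y)}{x-y}\,w(x-y),
$$
which is a Schwartz function. Hence $[f_0(X),g_0(P)]\in\bS_1$. Adding the three commutators, we see that $[f(X),g(P)]\in\bS_1$. Lemma \ref{sled} gives \eqref{tf}, and so the trace is not zero.

\medskip

(i)$\Rightarrow$(ii). By Lemma \ref{sled} and Fubini's theorem, all the functions $(\Pi_mf)'$ and $(\Pi_mg)'$ are integrable and have nonzero integrals. In particular, $f_j'\in L^1$ for every $j\ge0$, and $g_0$ has distinct limits $g_\pm$ at $\pm\infty$.

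The operator $T_0=[f(X),g_0(P)]$ is an integral of unitary conjugates of $[f(X),g(P)]$ with the weight $\varphi$. Hence $T_0\in\bS_1$. Choose $R>0$ so that
$$
|g_0(\xi)-g_\pm|\le\tfrac14|g_+-g_-|\qquad\text{for}\quad\pm\xi>R .
$$
Let $E_\pm=E(\{\pm\xi>R\})$, $V_\pm=(g_0(P)-g_\pm)E_\pm$, and $H=E_+f(X)E_-$. Then
$$
E_+T_0E_-=(g_--g_+)H+(HV_--V_+H).
$$
The transformer $Y\mapsto YV_--V_+Y$ has norm at most $\frac12|g_+-g_-|$, both on the bounded operators and on $\bS_1$. Solving for $H$ by the Neumann series, we find that $H\in\bS_1$.

Put $F(x)=e^{-2iRx}f(x)$. Then $H=e^{iRX}E(\R_+)F(X)E(\R_-)e^{iRX}$. By (B), $\sum_l2^l\|\Delta_l^+F\|_{L^1}<\infty$. If $2^j\ge8R$, then
$$
\Delta_j^+f=\Delta_j^+\Big(e^{2iRx}\sum_{l=j-2}^{j+1}\Delta_l^+F\Big).
$$
Therefore the sum of $2^j\|\Delta_j^+f\|_{L^1}$ over these $j$ is finite. The same argument applied to $E_-f(X)E_+$ takes care of $\Delta_j^-f$. By Bernstein's inequality, $\sum_{2^j\ge8R}\|f_j'\|_{L^1}<\infty$. The finitely many remaining terms are finite, and so $f'\in B^0_{1,1}(\R)$. Moreover, $\int f'=\int f_0'\ne0$. By symmetry, the same holds for $g$. \bl

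\medskip

We conclude with the case of functions that have distinct limits at infinity. It includes all bounded nonconstant monotone functions.

\begin{thm}
Suppose that each of the functions $f,g\in L^\infty(\R)$ has distinct limits at $+\infty$ and $-\infty$. Then $[f(X),g(P)]\in\bS_1$ if and only if $f',g'\in B^0_{1,1}(\R)$.
\end{thm}

\Pf The functions $f_0$ and $g_0$ have the same limits as $f$ and $g$. So if the commutator is of trace class, its trace is nonzero by Lemma \ref{sled}. Both implications now follow from Theorem \ref{yad}. \bl

\end{document}
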